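# Intrinsic instability and a rate-optimal remedy for non-ignorable missing data without an outcome model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logistic propensity score and an instrument can identify a population from non-ignorable missing data without any outcome model. Estimation in this setting is known to be unstable, but it has been unclear whether the fault lies with inverse probability weighting or with the model itself. We answer this question by finding the local minimax rates for the propensity parameters and the outcome mean. The result holds at every identified, non-degenerate law with finite variance, and at every error probability. The propensity parameters are root-$n$ estimable, uniformly over nearby laws with comparable tails, if and only if the moment-generating function of the outcome is finite at the non-ignorability parameter. Otherwise the best rate is a smaller power of $n$ for exponential tails, and a power of $\log n$ for Pareto tails. A single estimator attains all these rates. It replaces the weighting equations by inequalities, which define a convex set with the true parameter at a vertex, so no roots have to be found. We also obtain the exact asymptotic length of the shortest uniformly valid confidence interval for the mean under a moment bound. Under a second-moment bound this length is of order $1/\log n$, even when the data are normal.

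## 1 Introduction

Suppose that a covariate $X$ is always recorded and that an outcome $Y$ is recorded only when $R=1$. We have non-ignorable missing data (NIMD) if the propensity score $\mathrm{pr}(R=1\mid X,Y)$ depends on $Y$. A standard strategy takes this score to be logistic and leaves the distribution of $(X,Y)$ unspecified (Qin et al., 2002; Chang and Kott, 2008). Identification then usually comes from an instrument, that is, a covariate that predicts $Y$ but does not enter the score (Wang et al., 2014). The parameters are estimated from inverse probability weighting (IPW) equations. Efficient versions were developed by Ai et al. (2020) and Morikawa and Kim (2021). This is a root-$n$ theory, and it needs square-integrable estimating functions.

Li et al. (2023) showed that IPW equations can have several roots and give very poor estimates. They traced the trouble to an empirical moment-generating function (MGF) inside the equations. Their remedy is a location-shift model for the respondents, and they concluded that reliable inference needs some outcome model. Bücker (2026) expressed the effective sample size of the weights through a ratio of MGFs, assumed to be finite. Both analyses concern particular procedures. They do not say whether another procedure could avoid the MGF, or what can be achieved when it is infinite.

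Slow rates caused by small weighting denominators are familiar in other settings (Khan and Tamer, 2010; Ma and Wang, 2020). Here the weights depend on the missing outcome through an unknown parameter, so the units with small propensities cannot even be counted. As a result, the finite-dimensional propensity parameter itself becomes hard to estimate. Ma et al. (2024) obtained minimax rates for NIMD in contamination models, where the mechanism is not parametric. We know of no minimax result for the logistic model with an unspecified outcome distribution.

In this paper we give a lower bound that applies to all estimators at each law (Section 2). We then construct an estimator that attains it by convex optimization, and we determine the limits of uniformly valid inference (Section 3). Section 4 evaluates the rates in examples. All proofs are in the supplementary material.

Several ideas are borrowed. Our law-by-law notion of optimality follows that of Dang et al. (2023) for the mean of complete data. Hiding a small mass far in the tail goes back to Bahadur and Savage (1956). Logarithmic damping and trimming of heavy-tailed terms are used by Catoni (2012) and Lugosi and Mendelson (2021). Our finite-sample coverage rests on an inequality conjectured by Wang and Zhao (2003) and proved by Ming et al. (2026). For complete data, van Parys and Zwart (2026) obtained sharp constants at logarithmic rates under very weak moment bounds.

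## 2 Instability of all estimation methods

Let $X_1$ be a subvector of $X$, and put $Z=(1,X_1^\top,Y)^\top$. We observe $n$ independent copies of $(X,R,RY)$, where
$$
\mathrm{pr}(R=1\mid X,Y)=1/w(\theta),\qquad w(\vartheta)=1+\exp(\vartheta^\top Z). \tag{1}
$$
The parameter $\theta=(\alpha,\beta^\top,\gamma)^\top$ lies in a known compact convex set $\Theta$. Throughout, $X$ takes values in a closed Euclidean set on which $\|X_1\|\le b$, and $E(Y^2)<\infty$. The distribution $F$ of $(X,Y)$ is otherwise arbitrary. The targets are $\theta$ and $\tau=E(Y)$.

We call $P=(F,\theta)$ a *law*. Laws converge when $\theta$ converges, $F$ converges weakly and $E(Y^2)$ converges. Neighbourhoods refer to this topology.

Write $W=w(\theta)$ for the true weight, and $V=1+\log W$. Fix an error probability $\delta\in(0,1/8]$, which may depend on $n$, and put $L=\log(1/\delta)$ and $N=n/L$. Define $\varepsilon=\varepsilon_N(P)$ and $\varepsilon^*=\varepsilon_N^*(P)$ as the unique positive solutions of
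$$
\varepsilon=E\min\Big(1,\frac{W}{N\varepsilon}\Big),\qquad
\varepsilon^*=E\Big\{V\min\Big(1,\frac{VW}{N\varepsilon^*}\Big)\Big\}. \tag{2}
$$
Roughly, $\varepsilon$ is the population mass whose weights are too large for the sample to register it accurately. Both quantities are at least $N^{-1/2}$, so (2) gives
$$
N\varepsilon^2\to E(W),\qquad N\varepsilon^{*2}\to E(V^2W)\qquad(N\to\infty). \tag{3}
$$
The first limit is finite if and only if $E(e^{\gamma Y})<\infty$. The second is finite if and only if $E(Y^2e^{\gamma Y})<\infty$.

A lower bound that describes $P$ should not use competing laws with heavier tails. We therefore restrict attention to
$$
\mathcal T(P)=\{P':\ \mathrm{pr}_{P'}(W'>w)\le 2\,\mathrm{pr}_P(W>w)\ \text{for all } w\ge2\},
$$
where $W'$ is the true weight under $P'$.

**Theorem 1.** *Suppose that $\gamma\ne0$, $\mathrm{var}(Y)>0$ and $\theta$ is interior to $\Theta$. For every neighbourhood $\mathcal U$ of $P$, there are $c>0$ and $N_0$ with the following property. Whenever $N\ge N_0$, any estimator $\check\theta_j$ of any component of $\theta$, and any estimator $\check\tau$, satisfy*
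$$
\sup_{P'\in\mathcal U\cap\mathcal T(P)}\mathrm{pr}_{P'}\{|\check\theta_j-\theta'_j|\ge c\,\varepsilon_N(P)\}>\delta,
$$
$$
\sup_{P'\in\mathcal U\cap\mathcal T(P)}\mathrm{pr}_{P'}\{|\check\tau-\tau'|\ge c\,\varepsilon^*_N(P)\}>\delta .
$$

A small change in $\theta$ alters the total weight at each covariate value. The proof restores this total by adjusting the mass at outcomes that are almost never observed. No choice of instruments or estimating equations can detect the adjustment.

**Remark 1.** The class $\mathcal T(P)$ restricts the marginal tail of the weight. If the tail is known to be lighter on some covariate region, then $\theta$ may be estimated faster from that region. Model (1) is preserved by conditioning on $X$, so our theorems apply to such a subpopulation as well.

## 3 Convex approach

### 3.1 Parameter identifiability

Let $d(X)=E\{(1-R)Z\mid X\}$.

**Assumption 1.** (a) No other law has the same observed-data distribution as $P$. (b) The components of $d(X)$ are linearly independent random variables.

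Part (a) is identifiability. Part (b) is the usual rank condition: $\mathrm{var}(X_1)$ is nonsingular and $E(Y\mid X,R=0)$ is not an affine function of $X_1$. The next result shows that the assumption covers the model of Li et al. (2023), as well as monotone likelihood ratio instruments of the kind considered by Wang et al. (2014).

**Proposition 1.** *Assumption 1 holds in each of the following cases.*

*(i) Given $R=1$, we have $Y=\mu(X)+e$ with $e$ independent of $X$. The variables $1$, $X_1$ and $\mu(X)$ are linearly independent.*

*(ii) $X=(X_1,X_2)$, where $\mathrm{var}(X_1)$ is nonsingular and $X_2$ is binary with $0<\mathrm{pr}(X_2=1\mid X_1)<1$. For each $x_1$, the two conditional densities of $Y$ are supported and positive on a common interval, and their ratio is strictly increasing.*

IPW methods solve sample versions of $E\{Rw(\vartheta)\mid X\}=1$. We work instead with
$$
K(P)=\{\vartheta\in\Theta:\ E\{Rw(\vartheta)\mid X\}\le1\text{ almost surely}\}.
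$$
This set is convex and contains $\theta$. Because $w$ is convex,
$$
E\{Rw(\vartheta)\mid X\}-1\ge d(X)^\top(\vartheta-\theta).
$$
Hence $d(X)^\top(\vartheta-\theta)\le0$ on $K(P)$. Under Assumption 1(b), $\theta$ is therefore the unique maximizer over $K(P)$ of the linear function $E\{d(X)\}^\top\vartheta$. We show below that it remains the maximizer when the coefficient vector is perturbed. Only one coordinate of that vector involves missing values, so we need only a rough value of $E(Y\mid R=0)$.

### 3.2 Estimation of model parameters and $\tau$

Let $g_1\equiv1$. Let $g_2,g_3,\ldots$ list the functions $(1-\|x-a\|/r)_+$, with rational $a$ and rational $r>0$, together with one minus each of them. Write $\mathbb P_n$ for the sample average.

In step 1, we compute the one-sided nonparametric log-likelihood ratios
$$
\ell_j(\vartheta)=\max_{0\le\lambda\le1}\ n\,\mathbb P_n\log\big[1+\lambda g_j(X)\{Rw(\vartheta)-1\}\big]
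$$
and form
$$
\hat K=\big\{\vartheta\in\Theta:\ \ell_j(\vartheta)\le\log\{2j(j+1)/\delta\},\ j=1,\ldots,n\big\}.
$$
A respondent contributes $\log\{1+\lambda g_j(X)e^{\vartheta^\top Z}\}$, and a nonrespondent contributes a term free of $\vartheta$. Thus each $\ell_j$ is convex, and so is $\hat K$. For a scalar $m$, let
$$
\hat\theta(m)\in\arg\max_{\vartheta\in\hat K}\ c(m)^\top\vartheta,\qquad c(m)=\mathbb P_n\{(1-R)(1,X_1^\top,m)^\top\}. \tag{4}
$$

In step 2, we choose $m$. Put $T=(\log N)^{1/2}$, $\chi=1(\|Z\|\le T)$ and
$$
\Lambda(\vartheta)=T^2\max_{j\le T}\big|\mathbb P_n[g_j(X)\{R\chi w(\vartheta)-1\}]\big|+\mathbb P_n\{R\chi w(\vartheta)\|Z\|^2\}.
$$
The second term rejects candidates that balance the sample only by implying a very heavy tail. Let $\tilde\theta$ minimize $\Lambda$ among the points $\hat\theta(l/T)$, where $l$ is an integer with $|l|\le T^2$. Our estimator is
$$
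\hat\theta=\hat\theta(\hat m),\qquad \hat m=\mathbb P_n(R\chi e^{\tilde\theta^\top Z}Y)/\mathbb P_n(1-R).
$$
It requires $O(\log N)$ convex programs and no non-convex optimization. If any quantity is undefined, we take $\hat\theta$ to be a fixed point of $\Theta$.

In step 3, we estimate the mean. For a nonnegative variable $\xi$, let $\Psi(\xi)$ be $n^{-1}$ times the sum of its sample values after the $\lceil L\rceil$ largest have been deleted. With $Y_\pm=\max(\pm Y,0)$, we set
$$
\hat\tau=\Psi\{Rw(\hat\theta)Y_+\}-\Psi\{Rw(\hat\theta)Y_-\}.
$$
The procedure depends on $\delta$, but it uses no information about the tails or the smoothness of $F$.

### 3.3 Asymptotics

**Theorem 2.** *Let $P_0$ satisfy Assumption 1. There are a neighbourhood $\mathcal U$ of $P_0$ and constants $C$ and $N_0$ such that, for every $P\in\mathcal U$ and all $(n,\delta)$ with $N\ge N_0$,*
$$
\mathrm{pr}_P\{\|\hat\theta-\theta\|\le C\varepsilon_N(P)\}\ge1-\delta .
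$$
*If $\gamma_0\neq0$, then also*
$$
\mathrm{pr}_P\{|\hat\tau-\tau|\le C\varepsilon^*_N(P)\}\ge1-\delta .
$$

The two theorems together give our main conclusion.

**Corollary 1.** *Let $P$ satisfy Assumption 1, with $\gamma\ne0$ and $\theta$ interior to $\Theta$, and let $\mathcal U$ be a sufficiently small neighbourhood of $P$. As $N\to\infty$, consider the smallest error that can be guaranteed with probability $1-\delta$ throughout $\mathcal U\cap\mathcal T(P)$.*

*(a) It is of exact order $\varepsilon_N(P)$ for each component of $\theta$, and of exact order $\varepsilon_N^*(P)$ for $\tau$. The estimators $\hat\theta$ and $\hat\tau$ attain these orders.*

*(b) For fixed $\delta$, it is $O(n^{-1/2})$ for $\theta$ if and only if $E(e^{\gamma Y})<\infty$. It is $O(n^{-1/2})$ for $\tau$ if and only if $E(Y^2e^{\gamma Y})<\infty$.*

The MGF is thus an obstacle for every method. When the conditions in (b) hold, however, the errors are of the sub-Gaussian order $\{\log(1/\delta)/n\}^{1/2}$, with unbounded weights and no outcome model.

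### 3.4 Confidence regions

In this subsection $\delta$ is fixed. If nothing is known about the tails, uniformly valid inference can only locate the set $K(P)$, even though $\theta$ is identified.

**Theorem 3.** *Let $P$ be any law.*

*(a) Suppose that a region covers the true parameter with probability at least $1-\delta$ under every law. Then under $P$ it covers each $\vartheta\in K(P)$ with nonzero last coordinate with probability at least $1-\delta$.*

*(b) For every $n$, the region $\hat K$ covers each point of $K(P)$ with probability at least $1-\delta/2$. With probability tending to one, it is disjoint from any given compact subset of $\Theta\setminus K(P)$.*

Now suppose we know that $E|Y|^p\le M$ for some $p\ge2$. For $n\ge2$, put
$$
H_n=n/(\log n)^{2p+1},\qquad \omega_n=\{6(1+M)H_n/(n\delta)\}^{1/2},
$$
and let $B(\vartheta)=\{w(\vartheta)(1+|Y|^p)\le H_n\}$. Let $I_0$, $I_1$ and $I_p$ denote $\mathbb P_n\{Rw(\vartheta)1_{B(\vartheta)}f(Y)\}$ for $f(y)=1$, $y$ and $|y|^p$, respectively. Let $y_+$ and $y_-$ be the infima of $|y|$ over points $(x,y)$ outside $B(\vartheta)$ with $y\ge0$ and $y\le0$, respectively. All these quantities depend on $\vartheta$. Define
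$$
\mathcal C=\{\vartheta\in\hat K:\ I_p\le M+\omega_n,\ \ I_0\ge1-\omega_n-M/\min(y_+,y_-)^p\}.
$$
With $s=M+\omega_n-I_p$, let $\mathcal I_n$ be the convex hull of
$$
\bigcup_{\vartheta\in\mathcal C}\big[I_1-\omega_n-s\,y_-^{1-p},\ I_1+\omega_n+s\,y_+^{1-p}\big].
$$
An interval in this union is taken to be the real line if $y_+y_-=0$.

**Theorem 4.** *Let $P$ satisfy Assumption 1, with $\gamma\neq0$, $\theta$ interior to $\Theta$ and $E|Y|^p<M$. Put*
$$
\Delta_n=(M-E|Y|^p)\Big(\frac{|\gamma|}{\log n}\Big)^{p-1}.
$$

*(a) Suppose that intervals $\mathcal J_n$ cover $\tau$ with probability at least $1-\delta$ under all laws with $E|Y|^p\le M$. Then, for every $\eta\in(0,1)$,*
$$
\liminf_{n\to\infty}\mathrm{pr}_P\{\mathrm{length}(\mathcal J_n)\ge(1-\eta)\Delta_n\}\ge1-2\delta .
$$

*(b) The interval $\mathcal I_n$ has this coverage property for every $n\ge2$. At every such $P$, its length is at most $\{1+o_p(1)\}\Delta_n$.*

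For $p=2$, halving the length requires squaring the sample size. This is so even at laws with light tails, where point estimation is root-$n$.

## 4 Examples

Table 1 evaluates (2) for fixed $\delta$ and $\gamma>0$. The entries follow from the fact that $\log(W-1)-\gamma Y$ is bounded. For instance, if $\mathrm{pr}(Y>y)\asymp e^{-\kappa y}$ with $\kappa<\gamma$, then the first equation in (2) becomes $\varepsilon\asymp(n\varepsilon)^{-\kappa/\gamma}$.

**Table 1.** Optimal rates according to the upper tail of the outcome.

| $\mathrm{pr}(Y>y)$ | Rate for $\theta$ | Rate for $\tau$ |
|---|---|---|
| $O(e^{-\kappa y})$, $\kappa>\gamma$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $\asymp e^{-\gamma y}$ | $n^{-1/2}(\log n)^{1/2}$ | $n^{-1/2}(\log n)^{3/2}$ |
| $\asymp e^{-\kappa y}$, $\kappa<\gamma$ | $n^{-\kappa/(\kappa+\gamma)}$ | $n^{-\kappa/(\kappa+\gamma)}\log n$ |
| Lognormal, log-variance $\sigma^2$ | $\exp[-\{1+o(1)\}(\log\log n)^2/(2\sigma^2)]$ | Same form |
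| $\asymp y^{-\kappa}$, $\kappa>2$ | $(\log n)^{-\kappa}$ | $(\log n)^{1-\kappa}$ |

**Example 1.** Let the only covariate be a binary instrument. Let $Y$ be exponential with means $\mu_0<\mu_1$ in the two groups, and let $\gamma>0$. Proposition 1(ii) applies. The optimal rate for $\gamma$ is $n^{-1/2}$ if $\gamma\mu_1<1$, and $n^{-1/(1+\gamma\mu_1)}$ if $\gamma\mu_1>1$. If the groups are instead lognormal with a common log-variance, as in a simple model for income, then no polynomial rate is possible.

**Example 2.** Consider the model in Proposition 1(i), with $\mu$ bounded and $\gamma\ne0$. The asymptotic variance of the mean estimator of Li et al. (2023) involves $E\{Re^2\exp(2\gamma e)\}$. This is finite exactly when $E(Y^2e^{\gamma Y})<\infty$. Thus $\hat\tau$ is root-$n$ wherever that variance is finite, although it makes no use of the location-shift model. For the slopes $(\beta,\gamma)$ the model can improve the rate, because their slope estimator involves no empirical MGF.

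The alternatives used to prove Theorem 4(a) exist at every law in that theorem, including location-shift laws. No test can distinguish them from that law asymptotically. An interval that lies within $O_p(n^{-1/2})$ of $\tau$ at that law has coverage tending to zero along these alternatives. Diagnostic checks therefore cannot certify the tail extrapolation on which a short interval depends.

## 5 Concluding remarks

Under a logistic propensity score, the two reported failures of IPW have different causes. Multiple roots come from the way the problem is posed, and they can be avoided by the convex formulation (4). Sensitivity to the MGF belongs to the model, and (2) measures it at each law. What root-$n$ estimation requires is an exponential moment of the outcome, and a regression model is not needed.

Our results for point estimation concern rates. The constants depend on the law, $N_0$ is not explicit, and we do not claim first-order efficiency in the root-$n$ case. The choices in step 2 were made to keep the proof simple and have not been tuned numerically. Unbounded covariates in the propensity score and other link functions remain to be studied.

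## Supplementary material

### S1 Preliminaries

Write $S=\theta^\top Z$ and $\pi=1/W$. Constants $C$ and $c$ may change from line to line, but they do not depend on $(n,\delta)$. We take $N$ to be large.

The right-hand sides of (2) are positive, continuous and nonincreasing in the unknown, so the solutions are unique. Since $V,W\ge1$, we have $N^{-1/2}\le\varepsilon\le\varepsilon^*\le E(V)$. Since $V\le C\|Z\|$, for every $t\ge N^{1/2}$,
$$
E\min(1,VW/t)\le N^{-1/4}+\mathrm{pr}(VW>N^{1/4})\le C(\log N)^{-2}. \tag{S1}
$$
In particular, $\varepsilon\le C(\log N)^{-2}$. If $E|Y|^p<\infty$, the exponent $2$ can be replaced by $p$.

If $\gamma$ is bounded away from zero and $\|\vartheta-\theta\|$ is small, then
$$
|\log\{w(\vartheta)/W\}|\le C\|\vartheta-\theta\|V. \tag{S2}
$$
To see this, note that $\|Z\|\le C(1+|S|)$ and that $\log(1+e^s)$ has derivative at most $\min(1,e^s)$. For $S\ge0$, use $1+S\le V$. For $S<0$, the linear predictor stays below $(S+1)/2$ on the segment from $\theta$ to $\vartheta$, and $(1+|S|)e^{S/2}$ is bounded.

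Each integrand in (2) is a nondecreasing function $f$ of $W$ with $f(2)\le6f(1)$. For $P'\in\mathcal T(P)$, this gives $E_{P'}f(W')\le f(2)+2E_Pf(W)\le8E_Pf(W)$. Monotonicity in the unknown then yields
$$
\varepsilon_N(P')\le8\varepsilon_N(P),\qquad\varepsilon_N^*(P')\le8\varepsilon_N^*(P). \tag{S3}
$$
Corollary 1 follows from Theorems 1 and 2, (S3) and (3). Note that Assumption 1(b) implies $\mathrm{var}(Y)>0$.

*Proof of Proposition 1.* A second law with the same observed-data distribution would have a parameter $\vartheta\ne\theta$ satisfying $E\{Rw(\vartheta)\mid X\}=1$.

In case (i), this equation says that $\log\{\mathrm{pr}(R=0\mid X)/\mathrm{pr}(R=1\mid X)\}$ is an affine function of $(X_1,\mu(X))$, with slopes given by $\vartheta$. Linear independence determines the slopes, and then the intercept, so $\vartheta=\theta$. Moreover, $E(Y\mid X,R=0)$ equals $\mu(X)$ plus a constant, which gives (b).

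In case (ii), let $v\ne0$, and let $f$ be either $w(\theta+v)/W-1$ or $(1-\pi)v^\top Z$. Both have the sign of $v^\top Z$. We must show that $E(f\mid X)$ cannot vanish almost surely. This is clear if the last coordinate of $v$ is zero. Otherwise, for fixed $x_1$, the function $f$ changes sign at a single point $y_0$. If $y_0$ is not interior to the support, we are done. If it is, let $\rho$ be the density ratio. Two vanishing conditional means would give $E[f\{\rho(Y)-\rho(y_0)\}\mid x_1,X_2=0]=0$. This is impossible, because the integrand has a constant strict sign. ∎

### S2 Proof of Theorem 1

We use Le Cam's two-point inequality (Tsybakov, 2009, Section 2.4). Suppose that two observed-data distributions satisfy $H^2=\int(\sqrt{dQ}-\sqrt{dQ'})^2\le1/(8N)$. Then the two error probabilities of any test based on $n$ observations sum to at least
$$
\tfrac12(1-H^2/2)^{2n}\ge\tfrac12\delta^{1/4}>2\delta .
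$$
It therefore suffices to find two such laws in $\mathcal U\cap\mathcal T(P)$ whose targets are suitably separated. We may take $\mathcal U$ to be open.

*A base law.* Since $\gamma\neq0$, we can use $(X,S)$ as coordinates, with $Y=(S-\alpha-\beta^\top X_1)/\gamma$. Let $F_S$ be the distribution of $S$, and put
$$
G(A)=E\{V1(X\in A)\}/E(V),\qquad \bar F=(1-a)F+a\,G\otimes F_S .
$$
Fix $a\in(0,1)$ so small that $\bar P=(\bar F,\theta)\in\mathcal U$. The distribution of $S$ is unchanged, so $\bar P\in\mathcal T(P)$. Writing $\bar E$ for expectation under $\bar F$, we also have
$$
\bar E\{V1(X\in A)\}=E(V)G(A). \tag{S4}
$$

*The alternative.* For the bound on $\theta$, let $h=\min\{1,W/(N\varepsilon)\}$. For the bound on $\tau$, let $h=\min\{1,VW/(N\varepsilon^*)\}$. In each case $h$ is a function of $S$. Put $m=E(h)$. By (2) and (S1),
$$
E(h^2\pi)\le1/N,\qquad E(h\pi)\le N^{-1/2},\qquad m\le C(\log N)^{-2}.
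$$
Let $u=\eta am$, where $\eta$ is a small constant, and let $\theta'=\theta-uv$. The direction $v$ is:

- the first unit vector $e_1$, for $\alpha$ and for $\tau$;
- $be_1+e_j$, for a component $\theta_j$ of $\beta$;
- $\theta$ itself, for $\gamma$.

Put $W'=w(\theta')$. In each case, $W'\le W$ whenever $W'>2$.

Let $B=\{W\le N^2\}$. Define $r=W'/W$ on $B$ and $r=1$ off $B$. Since $u\log N\to0$, (S2) gives $|r-1|\le CuV$ and $\sup|r-1|\to0$. By (S4), the $X$-marginal of $(r-1)\bar F$ is $\zeta G$ for a function $\zeta$ with $|\zeta|\le Cu$. Define
$$
F'=r\bar F-m^{-1}\zeta(x)h(s)\,G\otimes F_S=(r-k)\bar F .
$$
Because $\bar F\ge aG\otimes F_S$, we have $|k|\le C\eta h$. Thus $1/2\le r-k\le3/2$ for small $\eta$.

By construction, $F'$ and $\bar F$ have the same $X$-marginal, so $F'$ is a probability distribution. The law $P'=(F',\theta')$ belongs to $\mathcal T(P)$. Since $r-k\to1$ pointwise and boundedly, $P'\to\bar P$, and so $P'\in\mathcal U$ for large $N$.

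*Closeness of the observations.* The respondents' sub-probability measures are $\bar Q=\bar F/W$ and $Q'=F'/W'$. On $B$ we have $Q'=(1-k/r)\bar Q$. The contribution of this part to $H^2$ is at most
$$
C\eta^2E(h^2\pi)\le C\eta^2/N .
$$
Off $B$, (S2) gives $W'\ge N^{3/2}$. Hence $\bar Q(B^c)+Q'(B^c)\le3N^{-3/2}$.

The nonrespondents' measures on $X$ differ by the $X$-marginal of $\bar Q-Q'$. The part coming from $B$ has a $G$-density bounded by $2m^{-1}|\zeta|E(h\pi)\le C\eta aN^{-1/2}$. The part coming from $B^c$ has total variation at most $3N^{-3/2}$. Under $\bar P$, the nonrespondents' measure is at least $ap_0G$, where $p_0=E(1-\pi)>0$. For $x,y\ge0$ with $y-x=z_1+z_2$,
$$
(\sqrt y-\sqrt x)^2\le4z_1^2/x+2|z_2| .
$$
Applying this to the densities and adding the respondents' contribution, we obtain $H^2\le C\eta^2/N+CN^{-3/2}$. This is at most $1/(8N)$ for small $\eta$ and large $N$.

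*Separation for $\theta$.* Here $m=\varepsilon$, and the relevant component changes by a fixed nonzero multiple of $u=\eta a\varepsilon$.

*Separation for $\tau$.* Suppose first that $E(V^2W)=\infty$. By (3), $1/(N\varepsilon^*)=o(\varepsilon^*)$. For each fixed $A$, we have $m\le Ae^A/(N\varepsilon^*)+\varepsilon^*/A$, and so $m=o(\varepsilon^*)$.

Next, $|S-V|\le2$ when $S\ge0$, and $h\le4/(N\varepsilon^*)$ when $S<0$. As $E(Vh)=\varepsilon^*$, it follows that $E(Sh)=\{1+o(1)\}\varepsilon^*$. With $v=e_1$ we have $r-1=-(1-e^{-u})(1-\pi)1_B$, so that $\int\zeta\,dG=-u\{p_0+o(1)\}$. Finally, $Y-S/\gamma$ is bounded and $\bar E|(r-1)Y|=O(m)$. Therefore
$$
\tau'-\bar\tau=-\frac{E(Sh)}{\gamma m}\int\zeta\,dG+O(m)=\{1+o(1)\}\frac{\eta ap_0}{\gamma}\,\varepsilon^* .
$$

If $E(V^2W)<\infty$, then $\varepsilon^*\asymp N^{-1/2}$. In this case we compare $P$ with $((1+\eta N^{-1/2}k)F,\theta)$, where now $k=\mathrm{sign}(Y-\tau)-E\,\mathrm{sign}(Y-\tau)$. This law is in $\mathcal U\cap\mathcal T(P)$ for large $N$. We have $H^2\le4\eta^2/N$, and the mean changes by $\eta N^{-1/2}E|Y-\tau|$. ∎

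### S3 Proof of Theorem 2

We first record a property of the functions $g_j$. Every nonnegative continuous function with compact support is a uniform limit of positive combinations of them, as convolution with a normalized tent function shows. Hence a finite signed measure $\nu$ with $\int g_j\,d\nu\le0$ for all $j$ is nonpositive. If all these integrals vanish, then $\nu=0$.

**Lemma 1.** *For each $\vartheta\in K(P)$, $\mathrm{pr}(\vartheta\in\hat K)\ge1-\delta/2$.*

*Proof.* Ming et al. (2026) show that independent nonnegative variables $\xi_i$ with means at most one satisfy
$$
\mathrm{pr}\Big\{\max_{0\le\lambda\le1}\prod_{i=1}^n(1-\lambda+\lambda\xi_i)\ge x\Big\}\le1/x\qquad(x>0).
$$
Apply this to the sample values of $1+g_j(X)\{Rw(\vartheta)-1\}$, and sum the bounds $\delta/\{2j(j+1)\}$ over $j$. ∎

It suffices to prove the two bounds, eventually and with some constant, along every sequence of triples $(P,n,\delta)$ with $P\to P_0$ and $N\to\infty$. Indeed, if the theorem failed, we could select such a sequence along which every constant fails. Fix a sequence and suppress its index. Along it, $\|Z\|^2$ is uniformly integrable.

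We say that a bound holds *with high probability* if, for every fixed $A$, it holds eventually with probability at least $1-\delta^A$ once its constants are chosen according to $A$. Because $\delta\le1/8$, this property is preserved under finite intersections. By Bernstein's inequality, if $|\xi|\le b'$ and $E(\xi^2)\le\sigma^2$, then with high probability
$$
|\mathbb P_n\xi-E\xi|\le C(\sigma N^{-1/2}+b'/N). \tag{S5}
$$
Put $D_j=E_{P_0}\{g_j(X)(1-R)Z\}$.

**Lemma 2.** *There is $\eta>0$ such that, with high probability,*
$$
c^\top(\vartheta-\theta)+\eta\|\vartheta-\theta\|\le C\varepsilon
$$
*simultaneously for all $\vartheta\in\hat K$ and all vectors $c$ with $\|c-D_1\|\le\eta$.*

*Proof.* Fix $j$ and write $g=g_j(X)$. Put $t=N\varepsilon$, $\lambda=1/t$ and $B=\{W\le t,\ \|Z\|\le\varepsilon^{-1/2}\}$. By (2) and Markov's inequality, $\mathrm{pr}(B^c)\le C\varepsilon$. The function
$$
f(\vartheta)=n\,\mathbb P_n\log[1+\lambda g\{R1_Bw(\vartheta)-1\}]
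$$
is convex and satisfies $f\le\ell_j$. We bound its value and its gradient at $\theta$.

Let $\xi=R1_BW-1$. Then $\lambda g\xi\in[-1/2,1]$ and $E(g\xi)\ge-C\varepsilon$. Also,
$$
E(\xi^2)\le1+E\{W1(W\le t)\}\le1+N\varepsilon^2\le2N\varepsilon^2 .
$$
On $[-1/2,1]$ we have $\log(1+x)\ge x-x^2$ and $|\log(1+x)|\le2|x|$. Hence $\log(1+\lambda g\xi)$ is bounded, has mean at least $-C/N$, and has second moment at most $C/N$. By (S5), $f(\theta)\ge-CL$ with high probability.

The gradient is
$$
\nabla f(\theta)=\frac L\varepsilon\,\mathbb P_n\Big(\frac{gR1_Be^SZ}{1+\lambda ge^S}\Big).
$$
The averaged vector has norm at most $R1_BW\|Z\|\le N\varepsilon^{1/2}$, and its expected norm is at most $E\|Z\|$. Its second moment is thus at most $CN\varepsilon^{1/2}$. By (S5), the average is within $C\varepsilon^{1/4}$ of its mean with high probability. That mean is $E\{g(1-\pi)Z1_B/(1+\lambda ge^S)\}$, which tends to $D_j$ by uniform integrability.

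Let $\vartheta\in\hat K$ and $u=\vartheta-\theta$. Convexity gives $f(\theta)+\nabla f(\theta)^\top u\le\ell_j(\vartheta)\le CL$. Consequently,
$$
D_j^\top u\le C\varepsilon+o(1)\|u\|. \tag{S6}
$$

By Assumption 1(b) and the property of the $g_j$ noted above, the vectors $D_j$ span the parameter space. Choose a finite spanning set of indices $\mathcal J\subset\{2,3,\ldots\}$ that is closed under $g\mapsto1-g$. For $j\in\mathcal J$, the vector $D_1-D_j$ also belongs to $\{D_l:l\in\mathcal J\}$. Applying (S6) to $D_1$ and to these vectors gives
$$
D_1^\top u+\max_{j\in\mathcal J}|D_j^\top u|\le C\varepsilon+o(1)\|u\| .
$$
The maximum is at least $3\eta\|u\|$ for some $\eta>0$, and the lemma follows. ∎

*The bound for $\hat\theta$.* Work on the event $\theta\in\hat K$, intersected with the high-probability events used in this proof. The intersection has probability at least $1-\delta$.

Let $m_0=E_{P_0}(Y\mid R=0)$. By (S5), there is a fixed open interval $I\ni m_0$ such that $\|c(m)-D_1\|\le\eta$ for all $m\in I$. By (4), $c(m)^\top\{\hat\theta(m)-\theta\}\ge0$. Lemma 2 therefore gives
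$$
\sup_{m\in I}\|\hat\theta(m)-\theta\|\le C\varepsilon. \tag{S7}
$$
It remains to show that $\hat m\in I$.

Consider the summands in $\Lambda$, including their factors $T^2$, and those in the numerator of $\hat m$. As functions of $\vartheta$, they have bounds and Lipschitz constants at most $e^{CT}=N^{o(1)}$. Apply Hoeffding's inequality on a net of $\Theta$ with mesh $N^{-1/2}$. All the averages are then uniformly within $N^{-1/4}$ of their means, except with probability at most $N^C\exp(-LN^{1/3})$.

Let $\bar\Lambda$ be $\Lambda$ with expectations in place of averages. Some grid point $l/T$ lies in $I$. By (S7), the corresponding candidate $\vartheta$ satisfies $|w(\vartheta)/W-1|\le C\varepsilon T$ when $\chi=1$. By (S1),
$$
\bar\Lambda(\vartheta)\le T^2\{\mathrm{pr}(\|Z\|>T)+C\varepsilon T\}+2E\|Z\|^2\le C .
$$
It follows that $\bar\Lambda(\tilde\theta)\le C$.

Now take any deterministic sequence $\vartheta$ with $\bar\Lambda(\vartheta)\le C$, and pass to a subsequence with limit $\vartheta^*$. The measures $\tilde F=\chi\{w(\vartheta)/W\}F$ satisfy
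$$
\int\|Z\|^2d\tilde F\le C,\qquad \int g_j\,d\tilde F-E(g_j)\to0\quad\text{for each }j .
$$
Put $F^*=\{w(\vartheta^*)/w(\theta_0)\}F_0$. For bounded continuous $f$ vanishing outside a bounded range of $Z$, weak convergence gives $\int f\,d\tilde F\to\int f\,dF^*$. The second-moment bound then passes to $F^*$, and it extends the convergence to all continuous $f=O(\|Z\|)$.

Taking $f=g_j$ shows that $F^*$ and $F_0$ have the same $X$-marginal. Thus $(F^*,\vartheta^*)$ is a law with the same observed-data distribution as $P_0$. By Assumption 1(a), $\vartheta^*=\theta_0$ and $F^*=F_0$. Hence
$$
E(R\chi e^{\vartheta^\top Z}Y)=\int Y\{1-1/w(\vartheta)\}\,d\tilde F\to E_{P_0}\{(1-R)Y\}.
$$
The sequence was arbitrary, so this convergence is uniform over $\{\vartheta:\bar\Lambda(\vartheta)\le C\}$. Therefore $\hat m\to m_0$ uniformly on our event, and (S7) applies.

*The bound for $\hat\tau$.* Let $\gamma_0\ne0$ and $U=1+|Y|$. When $S\ge0$ we have $U\le CV$, and when $S<0$ we have $W\le2$. Together with $N\varepsilon^{*2}\ge1$, this gives
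$$
E[U\min\{1,UW/(N\varepsilon^*)\}]\le C\varepsilon^*+C/(N\varepsilon^*)\le C\varepsilon^* .
$$
Let $t=A'N\varepsilon^*$ for a large constant $A'$, and now put $B=\{UW\le t\}$. Then
$$
E(U1_{B^c})\le C\varepsilon^*,\qquad E(U^2W1_B)\le Ct\varepsilon^*,\qquad \mathrm{pr}(R=1,B^c)\le C/(A'N),
$$
where $C$ does not depend on $A'$. By the binomial tail bound, the probability that at least $\lceil L\rceil$ respondents fall outside $B$ is at most $(eC/A')^L$. With high probability, therefore, fewer than $\lceil L\rceil$ do.

On $B$ we have $V\le C\log N$. By (S1), (S2) and the bound for $\hat\theta$,
$$
|w(\hat\theta)/W-1|\le C\varepsilon V\le1\quad\text{on }B.
$$
Define the variables $\xi^\pm=RWY_+1_B(1\pm C\varepsilon V)$, which do not involve $\hat\theta$. They lie in $[0,2t]$. Since $\Psi$ is monotone and deletes the largest values,
$$
\mathbb P_n\xi^--2t\lceil L\rceil/n\ \le\ \Psi\{Rw(\hat\theta)Y_+\}\ \le\ \mathbb P_n\xi^+ .
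$$
Here $t\lceil L\rceil/n\le C\varepsilon^*$. Moreover,
$$
|E\xi^\pm-EY_+|\le E(U1_{B^c})+C\varepsilon E(UV)\le C\varepsilon^*,\qquad E\{(\xi^\pm)^2\}\le CN\varepsilon^{*2}.
$$
By (S5), $|\Psi\{Rw(\hat\theta)Y_+\}-EY_+|\le C\varepsilon^*$. The same argument applies to $Y_-$. ∎

### S4 Proof of Theorem 3

(a) Let $\vartheta\in K(P)$ have last coordinate $\gamma'\neq0$. The $X$-marginal of $1(|Y|\le y)\{w(\vartheta)/W\}F$ is dominated by that of $F$. Place the missing mass at $Y=y\,\mathrm{sign}(\gamma')$, and call the resulting distribution $F_y$.

Under $(F_y,\vartheta)$, the respondents' measure is $1(|Y|\le y)\pi F$ plus a measure of mass $O(e^{-|\gamma'|y})$. The $X$-marginal is unchanged. For fixed $n$, the distribution of the sample therefore converges in total variation to its distribution under $P$ as $y\to\infty$. The coverage of $\vartheta$ passes to the limit.

(b) The first statement is Lemma 1. For the second, let $\vartheta\notin K(P)$, and put
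$$
\underline w=\min\Big\{A,\ \inf_{\|\vartheta'-\vartheta\|\le1/A}w(\vartheta')\Big\}.
$$
This increases to $w(\vartheta)$ as $A\to\infty$. For large $A$, the signed measure $E\{(R\underline w-1)1(X\in\cdot)\}$ is therefore not nonpositive. Hence $E\{g_j(R\underline w-1)\}>0$ for some $j$, and so $E\log\{1+\lambda g_j(R\underline w-1)\}>0$ for a small $\lambda>0$. By the law of large numbers, $\ell_j\to\infty$ uniformly on the ball of radius $1/A$ about $\vartheta$. Finitely many such balls cover the compact set. ∎

### S5 Proof of Theorem 4

(a) Put $y_n=(\log n)/\gamma$, $p_0=E(1-\pi)$ and
$$
v=(1-\eta/2)(M-E|Y|^p)/(p_0|y_n|^p).
$$
Construct $F_n$ by removing the measure $v(1-\pi)F$ from $F$ and placing its mass at $Y=y_n$, leaving $X$ unchanged. Construct $\theta_n$ by replacing $\alpha$ with $\alpha+\log(1-v)$. The law $P_n=(F_n,\theta_n)$ satisfies the moment bound. Its mean $\tau_n$ satisfies $|\tau_n-\tau|=\{1-\eta/2+o(1)\}\Delta_n$.

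Since $w(\theta_n)=W\{1-v(1-\pi)\}$, the respondents' measure under $P_n$ is $\pi F$ plus a measure of mass $O(v/n)$. The two distributions of the sample are therefore within $O(v)=o(1)$ in total variation. Under $P$, the interval thus contains both $\tau$ and $\tau_n$ with probability at least $1-2\delta-o(1)$.

(b) *Coverage.* At $\vartheta=\theta$, each of $I_0$, $I_1$ and $I_p$ has variance at most $(1+M)H_n/n$. By Chebyshev's inequality and Lemma 1, with probability at least $1-\delta$, all three are within $\omega_n$ of their means and $\theta\in\hat K$.

On this event, write $B=B(\theta)$. We have $\mathrm{pr}(B^c)\le M/\min(y_+,y_-)^p$, so $\theta\in\mathcal C$. Also $E(|Y|^p1_{B^c})\le s$, so $E(Y_\pm1_{B^c})\le s\,y_\pm^{1-p}$. Hence $\tau\in\mathcal I_n$.

*Localization of $\mathcal C$.* Note that $\omega_n=o\{(\log n)^{-p}\}$. For some $c>0$ and all large $n$, we have $\{|Y|\le c\log n\}\subset B(\vartheta)$ for every $\vartheta\in\Theta$. Consequently, for $\vartheta\in\mathcal C$ and $1\le A\le c\log n$,
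$$
\mathbb P_n\{Rw(\vartheta)1(|Y|\le A)\}\ge1-CA^{-p}, \tag{S8}
$$
$$
\mathbb P_n\{Rw(\vartheta)|Y|^p1(|Y|\le A)\}\le M+\omega_n. \tag{S9}
$$

By Assumption 1(a), each $\vartheta\neq\theta$ satisfies at least one of
$$
\vartheta\notin K(P),\qquad E\{Rw(\vartheta)\}<1,\qquad E\{Rw(\vartheta)|Y|^p\}>M .
$$
In the first case, Theorem 3(b) excludes a neighbourhood of $\vartheta$ from $\mathcal C$ with probability tending to one. In the other two cases, (S8) or (S9) does so, by the uniform law of large numbers at a large fixed $A$. By compactness, $\sup_{\vartheta\in\mathcal C}\|\vartheta-\theta\|=o_p(1)$.

For $\vartheta=\theta+u\in\mathcal C$, take $A=\min(1/\|u\|,c\log n)$. When $|Y|\le A$,
$$
w(\vartheta)\le W+e^SZ^\top u+CW\|Z\|^2\|u\|^2 .
$$
Uniformly over $\mathcal C$, we have:

- $\mathbb P_n\{RW1(|Y|\le A)\}\le I_0(\theta)\le1+O_p(\omega_n)$;
- $\mathbb P_n\{Re^SZ1(|Y|\le A)\}=D_1+o_p(1)$, with $D_1$ computed at $P$;
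- $\mathbb P_n(RW\|Z\|^2)=O_p(1)$.

Substituting these into (S8), and using $p\ge2$, we obtain
$$
D_1^\top u\ge-O_p\{(\log n)^{-p}\}-o_p(1)\|u\| .
$$
By (S1), $\varepsilon=O\{(\log n)^{-p}\}$. Lemma 2, applied to the constant sequence $P$, now gives
$$
\sup_{\vartheta\in\mathcal C}\|\vartheta-\theta\|=O_p\{(\log n)^{-p}\}.
$$

*Length.* All statements below are uniform over $\vartheta=\theta+u\in\mathcal C$. On $B(\vartheta)$, (S2) gives $V\le2(1+\log n)$, and hence $|w(\vartheta)/W-1|\le C\|u\|V=o_p(1)$. Therefore
$$
|I_1-\mathbb P_n(RWY)|\le C\|u\|\,\mathbb P_n(RWV|Y|)+\mathbb P_n\{RW|Y|1(|Y|>c\log n)\}.
$$
The right-hand side is $o_p\{(\log n)^{1-p}\}$. For its last term, this follows from Markov's inequality and $E\{|Y|^p1(|Y|>c\log n)\}\to0$. In the same way, $I_p=E|Y|^p+o_p(1)$.

Suppose that $\gamma>0$; the other case is symmetric. Then $y_+=\{1+o_p(1)\}(\log n)/\gamma$. Since the weights are bounded for $y\le0$, we also have $y_-\ge cH_n^{1/p}$. Every interval in the union defining $\mathcal I_n$ therefore has its endpoints within $o_p(\Delta_n)$ of $\mathbb P_n(RWY)$ and $\mathbb P_n(RWY)+\Delta_n$. The length of $\mathcal I_n$ is at most $\{1+o_p(1)\}\Delta_n$. ∎
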